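\documentclass[11pt]{article}
\usepackage[margin=23mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{conv}{Conventions}

\def\TC{\mathrm{TC}}\def\TP{\mathrm{TP}}\def\THH{\mathrm{THH}}\def\K{\mathrm{K}}
\def\KK{\mathcal{K}}\def\Fil{\mathrm{Fil}}\def\gr{\mathrm{gr}}\def\can{\mathrm{can}}
\def\Z{\mathbb{Z}}\def\F{\mathbb{F}}\def\Spec{\operatorname{Spec}}
\def\RG{\mathrm{R}\Gamma_{\text{\'et}}}\def\arcp{\mathrm{arc}_{p}}
\def\colim{\operatorname*{colim}}\def\fib{\operatorname{fib}}
\def\prism{\mathbf{\Delta}}\def\dq{/\!\!/}\def\cp{^{\wedge_{p}}}
\def\Q{\mathcal{Q}}\def\C{\mathcal{C}}

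\title{\bfseries\large THOMASON FILTRATION VIA ABSOLUTELY INTEGRALLY CLOSED RINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of H.~Kim's theorem that $T(1)$-local $\TC$ of animated commutative rings carries an intrinsic filtration which matches Thomason's filtration under the cyclotomic trace. The filtration is defined by one formula and is computed by adjoining roots of monic polynomials. A single Mayer--Vietoris square reduces its compatibility with sifted colimits to complete intersections. We then deduce the prismatic description of the graded pieces, and with it the \'etale comparison theorem.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Motivation}
Fix a prime $p$. On $\Z[1/p]$-algebras, $T(1)$-local algebraic K-theory has a filtration whose graded pieces are $p$-adic \'etale cohomology. This is the work of Thomason \cite{tho,tt}, extended by Clausen and Mathew \cite{cm}. Bhatt, Clausen and Mathew \cite{bcm} showed that the cyclotomic trace gives an equivalence
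\begin{equation}\label{eq:bcm}
L_{T(1)}\K(R\cp[1/p])\simeq L_{T(1)}\TC(R).
\end{equation}
They expected a filtered form of it to recover the \'etale comparison for prismatic cohomology \cite[Rem.~2.19]{bcm}.

Kim \cite{kim} confirmed this. Transporting Thomason's filtration along (\ref{eq:bcm}) is not enough for the purpose. It gives no description in terms of $\TC$, no link with prisms, and no reason for the filtration to commute with sifted colimits. Kim therefore builds a filtration on the $\arcp$-hypersheafification of $L_{T(1)}\TC$ out of prismatic cohomology. He shows by pro-Galois descent that hypersheafification does not change the values on polynomial rings. He then obtains two filtrations on $L_{T(1)}\TC$, by pullback and by left Kan extension, and compares them with each other and with Thomason's. Our aim is to reach the same conclusions without these steps.

\subsection{Main results}
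The statements below are Theorems 1.1, 1.5 and 1.4 and Corollary 1.6 of \cite{kim}. Only the proofs are new. We consider the following condition on a ring:
\begin{quote}
$(\ast)$ its Krull dimension is finite, and the mod $p$ virtual cohomological dimensions of its residue fields are bounded.
\end{quote}

\begin{theorem}\label{th:main}
The $p$-complete $\mathbb{E}_{\infty}$-ring $L_{T(1)}\TC(R)$ has a multiplicative $\Z$-indexed descending filtration $\Fil^{\bullet}L_{T(1)}\TC(R)$, functorial in the animated ring $R$, with these properties.\\
(1) It is exhaustive.\\
(2) There are natural equivalences $\gr^{n}L_{T(1)}\TC(R)\simeq\RG(\Spec R\cp[1/p],\Z_{p}(n))[2n]$.\\
(3) It is complete when $\pi_{0}(R\cp)[1/p]$ satisfies $(\ast)$.\\
(4) It commutes with sifted colimits in $R$.\\
(5) It inverts $R\to\pi_{0}R$ and $R\to R\cp$, and it satisfies $p$-complete fppf descent.
\end{theorem}

\begin{theorem}\label{th:thomason}
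The equivalence (\ref{eq:bcm}) lifts to a natural equivalence of filtered $\mathbb{E}_{\infty}$-algebras from the Thomason filtration on $L_{T(1)}\K(R\cp[1/p])$ to $\Fil^{\bullet}L_{T(1)}\TC(R)$.
\end{theorem}

In particular our filtration is the same as Kim's. The next theorem is a complement, and it is not used in proving the first two.

\begin{theorem}\label{th:prism}
(1) Let $(A,(d))$ be a perfect prism. For animated $A/d$-algebras $R$ there are natural equivalences $\gr^{n}L_{T(1)}\TC(R)\simeq(\prism_{R/A}\{n\}[1/d])^{F=1}[2n]$.\\
(2) On $p$-complete rings, the completion of $\Fil^{\bullet}L_{T(1)}\TC$ is an $\arcp$-hypersheaf. It is a complete and exhaustive multiplicative filtration of the $\arcp$-hypersheafification of $L_{T(1)}\TC$.
\end{theorem}

\begin{corollary}[\'Etale comparison]\label{cor:etale}
For $R$ as in Theorem \ref{th:prism} (1) and $n\in\Z$, the trace induces on $n$-th graded pieces a natural equivalence $\RG(\Spec R\cp[1/p],\Z_{p}(n))\simeq(\prism_{R/A}\{n\}[1/d])^{F=1}$.
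\end{corollary}

The proof rests on two observations. First, $L_{T(1)}\TC$ is even on $p$-henselian rings in which every monic polynomial has a root. Such rings are reached by integral flat extensions, so classical descent for \'etale cohomology suffices to compute the filtration that they define. Second, a derived quotient $R\dq f$ sits in a Mayer--Vietoris square whose other corners are $R$, $R$ and $R[t]/(t^{2}-ft)$, all free over $R$. Hence a left Kan extension statement need only be checked on flat complete intersections. There it is read off from the Postnikov tower of $\TC/p$.

We quote (\ref{eq:bcm}) and Thomason's theorem, as Kim does. The definition of the filtration does not mention K-theory, but our computation of it uses the trace. The only input from $p$-adic Hodge theory in Theorems \ref{th:main} and \ref{th:thomason} is the syntomic complexes of \cite{bms} with their left Kan extension property \cite{ammn}. It enters in \ref{subsec:sifted}. We never invoke perfectoidization, pro-Galois descent or the \'etale comparison theorem \cite[Th.~9.1]{bs}. The $\arcp$-topology appears only in Theorem \ref{th:prism} (2), which is a statement about it.

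Several ideas are borrowed. Unfolding a Postnikov filtration from a basis goes back to \cite{bms}, and was done $T(1)$-locally in \cite{mat,kim}. Pulling the result back to $L_{T(1)}\TC$ is from \cite{kim}, as is the use of the Frobenius of $L_{T(1)}\TP$ in \ref{subsec:prism}. Lemma \ref{lem:acyclic} is a case of a theorem in the Stacks project. Formula (\ref{eq:v}), which says that inverting $v_{1}$ in syntomic cohomology gives \'etale cohomology, is a form of \cite[Th.~8.5.1]{bl} and \cite[Th.~5.1]{bm23}. Those proofs rest on \cite[Th.~9.1]{bs}, whereas we prove the formula directly. Lowering the number of equations by Mayer--Vietoris is a classical device.

\begin{conv}
Rings are commutative, and discrete unless called animated. The spectrum of an animated ring is that of its $\pi_{0}$. We write $R\cp$ for derived $p$-completion, $R\dq f$ for the derived quotient, and $R^{h}$ for the henselization of $\pi_{0}R$ along $(p)$. The ring $\pi_{0}(R\cp)$ is $p$-henselian. The spectra $\THH$, $\TC^{-}$, $\TP$ and $\TC$ are $p$-completed, and we abbreviate
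\[
E=L_{T(1)}\TC,\qquad \KK=L_{T(1)}\K,\qquad G^{n}(R)=\RG(\Spec R^{h}[1/p],\Z_{p}(n)).
\]
Colimits of $p$-complete objects are $p$-completed, so they can be tested mod $p$. A functor to spectra is \emph{bounded above} if all its values are $m$-truncated for one $m$. Descent along a map means descent for its \v{C}ech nerve. Limits over large categories are formed in a larger universe; those we use turn out to be small.
\end{conv}

\section{Absolutely integrally closed rings and complete intersections}
This section contains three lemmas of commutative algebra. In \ref{subsec:root} we show that certain functors are determined by their values on absolutely integrally closed rings. In \ref{subsec:acyclic} we show that these rings are acyclic. In \ref{subsec:lke} we give the reduction to complete intersections.

\subsection{Descent along root extensions}\label{subsec:root}
A ring is \emph{absolutely integrally closed}, or \emph{aic}, if every monic polynomial of positive degree over it has a root. This property passes to quotients, localizations and products.

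A \emph{root extension} is a transfinite composite of maps $R\to R[t]/(f)$ with $f$ monic of positive degree. Root extensions are integral and faithfully flat, and their cotangent complexes have Tor-amplitude in $[-1,0]$. They are stable under composition and base change. Every ring has an aic root extension. Every map from $R$ to an aic ring extends over every root extension of $R$.

\begin{lemma}\label{lem:rke}
Let $\C$ be a full subcategory of the algebras over some ring, containing all root extensions of its objects. Let $X$ be a functor from $\C$ to spectra which is bounded above and has descent along root extensions. Then $X$ is right Kan extended from the aic objects of $\C$.
\end{lemma}
\begin{proof}
Let $X'$ be the right Kan extension, which is again bounded above. The spectrum $X'(R)$ is the limit of $X$ over the aic objects $S$, weighted by $\mathrm{Hom}(R,S)$. For a root extension $R\to R'$, the map $\mathrm{Hom}(R',S)\to\mathrm{Hom}(R,S)$ is surjective, so its target is the colimit of its \v{C}ech nerve. Hence $X'$ has descent along $R\to R'$.

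Thus $D=\fib(X\to X')$ is bounded above, has descent, and vanishes on aic objects. Suppose $D$ is $m$-truncated, and take an aic root extension $R\to R'$. By descent, $\pi_{m}D(R)$ injects into $\pi_{m}D(R')=0$. So $D$ is $(m-1)$-truncated, and by induction $D=0$.
\end{proof}

\subsection{\'Etale cohomology of absolutely integrally closed rings}\label{subsec:acyclic}
The following is a special case of \cite[Tag 0GY6]{stacks}. We include a proof; the device for lifting roots of unity to units comes from there.

\begin{lemma}\label{lem:acyclic}
If $B$ is an aic $\Z[1/p]$-algebra, then $H^{i}_{\text{\'et}}(\Spec B,\mu_{p})=0$ for $i>0$.
\end{lemma}
\begin{proof}
We first show that a $p$-th root of unity in a quotient of $B$ lifts to a unit of $B$. Let $a$ be any lift and put $b=a^{p}-1$. Since $(a,b)=B$, we can write $1=\sum_{j<p}c_{j}a^{j}b^{p-1-j}$. The form $\Phi(X,Y)=X^{p}-\sum_{j<p}c_{j}X^{j}Y^{p-j}$ then has $\Phi(a,b)=1$. Let $y$ be a root of $\Phi(X,1)$. The lift $a-by$ divides $\Phi(a,b)-\Phi(by,b)=1$, so it is a unit.

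Now induct on $i$, for all $B$ at once, and suppose $\alpha\in H^{i}$ is nonzero. Cohomology commutes with filtered colimits. By Zorn's lemma we may therefore replace $B$ by a quotient and assume that $\alpha\neq0$ dies in every proper quotient.

If $B$ were a domain, it would be normal with algebraically closed fraction field. The inclusion $j$ of the generic point would satisfy $\mathrm{R}j_{\ast}\mu_{p}=\mu_{p}$, forcing $\alpha=0$. So $fg=0$ for some nonzero $f,g$. By Mayer--Vietoris for $V(f)\cup V(g)$, the class $\alpha$ is the boundary of some $\zeta\in H^{i-1}(\Spec B/(f,g),\mu_{p})$.

If $i>1$, then $\zeta=0$ by induction. If $i=1$, lift $\zeta$ to a unit $u$, write $u^{p}=1+rf+sg$, and choose $w$ with $w^{p}=1+sg$. Then $w\in\mu_{p}(B/g)$ and $u/w\in\mu_{p}(B/f)$, and their product in $B/(f,g)$ is $\zeta$. In both cases $\alpha=0$, a contradiction.
\end{proof}

\subsection{Left Kan extension from complete intersections}\label{subsec:lke}
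For an animated ring $R$ with an element $f$, consider the square
\begin{equation}\label{eq:square}
\begin{tikzcd}
R[t]/(t^{2}-ft)\arrow[r,"t\mapsto0"]\arrow[d,"t\mapsto f"'] & R\arrow[d]\\
R\arrow[r] & R\dq f.
\end{tikzcd}
\end{equation}
It is defined by derived base change from the case $R=\Z[x]$, $f=x$. Call a ring \emph{standard} if it is obtained from some $\Z[y_{1},\dots,y_{s}]$ by adjoining finitely many roots of monic polynomials, as in \ref{subsec:root}.

\begin{lemma}\label{lem:lke}
Let $\varepsilon:L\to G$ be a map of functors from animated rings to spectra. Assume:\\
(a) $L$ commutes with sifted colimits;\\
(b) $G$ commutes with filtered colimits, inverts $R\to\pi_{0}R$, and takes the squares (\ref{eq:square}) to pushouts;\\
(c) $\varepsilon$ is an equivalence on standard rings.\\
Then $\varepsilon$ is an equivalence.
\end{lemma}
\begin{proof}
\emph{Step 1: $L$ takes (\ref{eq:square}) to a pushout.} The total cofiber commutes with sifted colimits in the animated $\Z[x]$-algebra $R$. So we may assume $R=\Z[x,y_{1},\dots,y_{s}]$ and $f=x$. All four corners are then standard, and (b) and (c) apply.

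\emph{Step 2: $\varepsilon$ is an equivalence on $B\dq(f_{1},\dots,f_{r})$ for $B$ standard.} Induct on $r$, and use (\ref{eq:square}) with $R=B\dq(f_{1},\dots,f_{r-1})$ and $f=f_{r}$. The three other corners are derived quotients by $r-1$ elements of the standard rings $B$, $B$ and $B[t]/(t^{2}-f_{r}t)$. Both $L$ and $G$ take the square to a pushout, so the claim follows.

\emph{Step 3: $L$ inverts $R\to\pi_{0}R$.} Let $A_{k}$ be the free animated ring on a class of degree $k\geq1$. Thus $A_{1}=\Z\dq0$ and $A_{k+1}=\Z\otimes_{A_{k}}\Z$. By Step 2 and (b), $L$ inverts $R\to R\otimes A_{1}$ for polynomial $R$, and hence for all $R$ by (a).

Suppose $L$ inverts $R\to R\otimes A_{k}$ for all $R$, and take any map $A_{k}\to R$. The ring $R\otimes_{A_{k}}\Z$ is the realization of the simplicial $R$-algebra $R\otimes A_{k}^{\otimes\bullet}$. So $L$ inverts $R\to R\otimes_{A_{k}}\Z$. Taking the map $A_{k}\to\Z\to R$ gives the supposition for $k+1$. Therefore $L$ inverts all the maps $R\to R\otimes_{A_{k}}\Z$ with $k\geq1$. Such a map kills a chosen element of $\pi_{k}R$ and preserves $\pi_{0}$, so $R\to\pi_{0}R$ is a transfinite composite of them.

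Every finitely generated ring is $\pi_{0}$ of a ring in Step 2. Both $L$ and $G$ invert passage to $\pi_{0}$ and commute with filtered colimits, so the lemma follows.
\end{proof}

\section{Thomason filtration and root descent}
We list our inputs in \ref{subsec:inputs}, define the filtration in \ref{subsec:constr}, and compare it with Thomason's in \ref{subsec:comp}. Sifted colimits are treated in \ref{subsec:sifted}. The proofs of Theorems \ref{th:main} and \ref{th:thomason} are completed in \ref{subsec:proof}, and Theorem \ref{th:prism} is proved in \ref{subsec:prism}.

\subsection{Statement of the results we use}\label{subsec:inputs}
Choose an Adams self-map $v:\Sigma^{2e}\mathbb{S}/p\to\mathbb{S}/p$, so that $(L_{T(1)}X)/p\simeq(X/p)[v^{-1}]$ for every spectrum $X$.

\medskip\noindent\textbf{(A) The trace.} The functor $E$ inverts $R\to R\cp$ and $R\to\pi_{0}R\to R^{h}$. For a $p$-henselian ring $R$, the maps $\KK(R[1/p])\leftarrow\KK(R)\to E(R)$ are equivalences of $\mathbb{E}_{\infty}$-rings. See \cite[Th.~2.16 and Th.~2.17]{bcm} and \cite{cmm,dgm,lmmt}. Since $\TC/p$ commutes with sifted colimits \cite[Cor.~2.15]{cmm}, so does $E$. The functor $E$ is an \'etale sheaf and has descent along finite locally free covers \cite[Th.~5.1 and Th.~A.4]{cmnn}.

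\medskip\noindent\textbf{(B) The Thomason filtration.} On a $\Z[1/p]$-algebra $B$, the \'etale homotopy sheaves of $\KK/p^{k}$ are $\mu_{p^{k}}^{\otimes n}$ in degree $2n$ and zero in odd degrees \cite{tho,tt}. The Thomason filtration is given by
\[
\Fil^{n}\KK(B)=\fib\Big(\KK(B)\to\lim_{k}\RG\big(\Spec B,\tau_{\leq2n-2}(\KK/p^{k})\big)\Big).
\]
Equivalently, $\Fil^{n}\KK$ is the $p$-complete \'etale sheafification of $\tau_{\geq2n-1}\KK$. Thus $\KK/\Fil^{n}\KK$ is $(2n-2)$-truncated, and $\gr^{n}\KK(B)\simeq\RG(\Spec B,\Z_{p}(n))[2n]$. The filtration is complete if $B$ satisfies $(\ast)$ \cite[Th.~7.14]{cm}.

\medskip\noindent\textbf{(C) Syntomic complexes.} Let $\Q$ be the category of $p$-torsion free rings $R$ such that $L_{R/\Z}\otimes_{R}R/p$ has Tor-amplitude in $[-1,0]$. For $m\geq0$ put $\F_{p}(m)(R)=\Z_{p}(m)(R\cp)/p$, with $\Z_{p}(m)$ as in \cite[Th.~1.12 and \S7]{bms}. On $\Q$ these functors are $1$-truncated. They have descent along root extensions, which complete to quasisyntomic covers.

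Suppose $R\in\Q$ and $R\cp$ is quasiregular semiperfectoid, which here means that $R/p$ is semiperfect and $R\cp$ receives a map from a perfectoid ring. Then $\TC^{-}(R)$ and $\TP(R)$ are even with $p$-torsion free homotopy groups, and $\Z_{p}(m)(R\cp)[2m]\simeq\tau_{[2m-1,2m]}\TC(R)$.

Finally, $\F_{p}(m)$ extends to a functor on animated rings which commutes with sifted colimits and inverts $R\to R\cp$ \cite[Th.~5.1 (2) and Constr.~5.33]{ammn}.

\medskip
We also use two classical facts about \'etale cohomology with torsion coefficients. It has descent along integral surjections, and so along root extensions. It is also unchanged on passing from a henselian pair $(R,I)$ to $R/I$ \cite{gab}.

\subsection{Construction of the filtration}\label{subsec:constr}
\begin{construction}\label{constr}
For an animated ring $R$, set
\begin{equation}\label{eq:def}
\Fil^{\bullet}E(R)=E(R)\times_{\lim_{R\to S}E(S)}\lim_{R\to S}\tau_{\geq2\bullet}E(S),
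\end{equation}
where the limits run over all maps from $R$ to $p$-henselian aic rings $S$. By Lemma \ref{lem:mult}, this is a pullback of $\mathbb{E}_{\infty}$-algebras in filtered $p$-complete spectra. Every map $R\to S$ factors uniquely through $R^{h}$, so (A) gives $\Fil^{\bullet}E(R)\simeq\Fil^{\bullet}E(R^{h})$. If $R$ is itself $p$-henselian and aic, then $\Fil^{\bullet}E(R)=\tau_{\geq2\bullet}E(R)$.
\end{construction}

\subsection{Comparison with the Thomason filtration}\label{subsec:comp}
\begin{lemma}\label{lem:even}
Let $B$ be an aic $\Z[1/p]$-algebra. Then $\KK(B)$ and $\KK(B)/p$ are even, and $\Fil^{n}\KK(B)\simeq\tau_{\geq2n}\KK(B)$.
\end{lemma}
\begin{proof}
The sheaf $\mu_{p}$ is constant on $B$. By Lemma \ref{lem:acyclic}, $\gr^{n}\KK(B)/p$ is therefore concentrated in degree $2n$. If $B$ has finite Krull dimension, it satisfies $(\ast)$, because its residue fields are algebraically closed. The filtration is then complete, so $\Fil^{n}\KK(B)/p$ is $2n$-connective.

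In general, $B$ is the filtered union of the integral closures in $B$ of its finitely generated $\Z[1/p]$-subalgebras. These are aic and of finite dimension. By Lemma \ref{lem:devissage}, $\Fil^{n}\KK/p$ commutes with filtered colimits, so $\Fil^{n}\KK(B)/p$ is again $2n$-connective. So is $\Fil^{n}\KK(B)$, being $p$-complete.

Since $\KK/\Fil^{n}\KK$ is $(2n-2)$-truncated, $\KK(B)$ is even and $\Fil^{n}\KK(B)$ is its $2n$-connective cover. Its homotopy groups are $p$-torsion free, as $\gr^{n}\KK(B)/p$ lies in degree $2n$.
\end{proof}

\begin{proposition}\label{prop:comp}
For $p$-henselian rings $R$, the trace lifts to a natural equivalence of filtered $\mathbb{E}_{\infty}$-algebras $\Fil^{\bullet}\KK(R[1/p])\simeq\Fil^{\bullet}E(R)$.
\end{proposition}
\begin{proof}
Let $\C$ be the category of $\Z[1/p]$-algebras or the category of $p$-henselian rings. Both are closed under root extensions. For $R\in\C$, Lemma \ref{lem:even} gives a natural square
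\[
\begin{tikzcd}
\Fil^{\bullet}\KK(R[1/p])\arrow[r]\arrow[d] & \lim_{R\to S}\tau_{\geq2\bullet}\KK(S[1/p])\arrow[d]\\
\KK(R[1/p])\arrow[r] & \lim_{R\to S}\KK(S[1/p]),
\end{tikzcd}
\]
where $S$ runs over the aic objects of $\C$. The functor $R\mapsto(\KK/\Fil^{n}\KK)(R[1/p])$ is bounded above. It has descent along root extensions, by Lemma \ref{lem:devissage} and descent for \'etale cohomology. By Lemma \ref{lem:rke}, the square induces an equivalence on vertical cofibers. So it is a pullback.

With the first choice of $\C$, the square makes the Thomason filtration a filtered $\mathbb{E}_{\infty}$-algebra over the constant filtration on $\KK$. For any natural structure of this kind, the square is one of $\mathbb{E}_{\infty}$-algebras by Lemma \ref{lem:mult}. In particular the structure is unique up to equivalence. With the second choice of $\C$, (A) identifies the pullback with (\ref{eq:def}).
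\end{proof}

It follows that $E/\Fil^{n}E$ is $(2n-2)$-truncated, and that
\begin{equation}\label{eq:gr}
\gr^{n}E(R)\simeq G^{n}(R)[2n]
\end{equation}
for every animated ring $R$. This equivalence is $\Z_{p}$-linear, since both sides are right Kan extended from the functor $S\mapsto\pi_{2n}E(S)[2n]$ on $p$-henselian aic rings.

\subsection{Sifted colimits}\label{subsec:sifted}
\begin{proposition}\label{prop:sifted}
The functor $G^{n}$ commutes with sifted colimits and inverts $R\to R\cp$.
\end{proposition}
\begin{proof}
It suffices to treat $G=G^{n}/p$. Let $\Q^{h}\subset\Q$ consist of the $p$-henselian rings. It is closed under root extensions.

Let $S\in\Q^{h}$ be aic. Then $S/p$ is semiperfect. Also $S$ receives a map from $\Z[\zeta_{p^{\infty}}]$, a root extension of $\Z$ whose $p$-completion is perfectoid. So $S\cp$ is quasiregular semiperfectoid. By (C), the even homotopy groups of $\TC(S)$ embed in those of $\TC^{-}(S)$ and are $p$-torsion free. Hence
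\[
\F_{p}(m)(S)[2m]\simeq\tau_{[2m-1,2m]}(\TC(S)/p).
\]
The map $v$ thus induces natural maps $\F_{p}(m)(S)\to\F_{p}(m+e)(S)$. The colimit of the resulting sequence $\F_{p}(n+ke)(S)$, for $k\gg0$, is $\tau_{[2n-1,2n]}(E(S)/p)[-2n]$. This is $G(S)$, by (A) and Lemma \ref{lem:even}.

By Lemma \ref{lem:rke}, $G$ and the $\F_{p}(m)$ are right Kan extended to $\Q^{h}$ from its aic objects. So the sequence and its map to $G$ extend to $\Q^{h}$. Totalizations commute with filtered colimits of $1$-truncated spectra, so Lemma \ref{lem:rke} applies to the colimit of the sequence as well. We conclude that
\begin{equation}\label{eq:v}
\colim_{k}\F_{p}(n+ke)\simeq G
\end{equation}
on $\Q^{h}$. All the terms invert $R\to R^{h}$, so (\ref{eq:v}) holds on $\Q$.

Let $L$ be the left Kan extension of $G$ from finitely generated polynomial rings to animated rings, and let $\varepsilon:L\to G$ be the counit. By (C), each $\F_{p}(m)$ is left Kan extended from these polynomial rings, which lie in $\Q$. So (\ref{eq:v}) has two consequences. The map $\varepsilon$ is an equivalence on $\Q$, which contains the standard rings. Also $L\simeq\colim_{k}\F_{p}(n+ke)$ on all animated rings, so $L$ inverts $R\to R\cp$.

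It remains to check condition (b) of Lemma \ref{lem:lke}. By definition $G$ depends only on $\pi_{0}$. It commutes with filtered colimits because henselization and \'etale cohomology do. On $\pi_{0}$, the square (\ref{eq:square}) describes the cover of $\Spec R[t]/(t^{2}-ft)$ by the closed subsets $V(t)$ and $V(t-f)$, with intersection $\Spec R/f$. Henselization commutes with quotients, so $G$ takes the square to a pushout by Mayer--Vietoris. Hence $\varepsilon$ is an equivalence.
\end{proof}

\subsection{Proof of the main theorems}\label{subsec:proof}
A map $R\to R'$ of animated rings is a \emph{$p$-complete fppf cover} if its derived base change to $\overline{R}=\pi_{0}(R)/p$ is a faithfully flat, finitely presented map of rings $\overline{R}\to\overline{R}{}'$.

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:thomason}]
Lemma \ref{lem:devissage} applies to $\Fil^{\bullet}E$ and gives exhaustiveness. By (A), (\ref{eq:gr}) and Proposition \ref{prop:sifted}, the functors $E$ and $\gr^{n}E$ commute with sifted colimits and invert $R\to\pi_{0}R$ and $R\to R\cp$. By the same lemma, so does $\Fil^{\bullet}E$. Therefore Proposition \ref{prop:comp} gives
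\[
\Fil^{\bullet}E(R)\simeq\Fil^{\bullet}E(\pi_{0}(R\cp))\simeq\Fil^{\bullet}\KK(\pi_{0}(R\cp)[1/p]).
\]
This is Theorem \ref{th:thomason}. With (B), it gives parts (2) and (3) of Theorem \ref{th:main}.

Only fppf descent is left. By Lemma \ref{lem:devissage} it suffices to prove it for $E$ and $G^{n}$. Both are \'etale sheaves with descent along finite locally free covers. For $E$ this is part of (A). For $G^{n}$, the finite case holds because henselization commutes with finite base change. The \'etale case holds because \cite{gab} identifies $G^{n}(R)/p$ with $\RG(\Spec\overline{R},i^{\ast}\mathrm{R}j_{\ast}\mu_{p}^{\otimes n})$, where $i$ and $j$ are the inclusions of $V(p)$ and its complement.

We may work with $p$-complete animated rings and completed tensor products. It is then enough to refine a $p$-complete fppf cover $R\to R'$ by an \'etale cover followed by a finite locally free one. By \cite[17.16.1 and its proof]{ega}, each point of $\Spec\overline{R}$ is in the image of a quasi-finite flat $\overline{R}$-algebra $\overline{R}{}'[1/g]/(f_{1},\dots,f_{r})$, with $f_{1},\dots,f_{r}$ a regular sequence. Over an \'etale neighborhood $\overline{R}_{1}$ of the point, this algebra has a direct factor which is finite locally free of positive rank \cite[18.12.1]{ega}.

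Lift $g$ and the $f_{i}$ to $R'$, and lift $\overline{R}_{1}$ to an \'etale $R$-algebra $R_{1}$. The idempotent defining the factor lifts to the $p$-completion of $R_{1}\otimes_{R}R'[1/g]\dq(f_{1},\dots,f_{r})$. The factor it cuts out is an $R'$-algebra, and it is a finite locally free cover of $R_{1}\cp$ by derived Nakayama. Finitely many such $R_{1}$ cover $\Spec\overline{R}$. They then cover $\Spec R$, since $p$ lies in the Jacobson radical.
\end{proof}

\subsection{Prismatic cohomology and the $\arcp$-hypersheafification}\label{subsec:prism}
Let $(A,(d))$ be a perfect prism and $\overline{A}=A/d$. Put $P^{n}(R)=(\prism_{R/A}\{n\}[1/d])^{F=1}$. Here $d$ is inverted $p$-completely, and $F$ is induced by the Frobenius maps of $\prism_{R/A}$ and $A\{n\}$.

We use the following facts from \cite[\S7 and Th.~13.1]{bs}, \cite[\S7]{bms} and \cite{bl}. The functor $\prism_{-/A}$ is $(p,d)$-complete and compatible with base change in $A$. It commutes with sifted colimits modulo $(p,d)$, and it is a coconnective sheaf on quasisyntomic rings. If $S\cp$ is $p$-torsion free and quasiregular semiperfectoid, then $\prism_{S}=\prism_{S/A}$ is discrete and $p$-torsion free. In that case $\pi_{2n}\TP(S)$ is the Nygaard completion $\widehat{\prism}_{S}\{n\}$, and the cyclotomic Frobenius $\pi_{2n}\TC^{-}(S)\to\pi_{2n}\TP(S)$ is the divided Frobenius.

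\begin{proof}[Proof of Theorem \ref{th:prism} (1)]
\emph{Step 1: $P^{n}$ commutes with sifted colimits.} We argue as in \cite[Lem.~9.2]{bs}. Let $M=\prism_{R/A}\{n\}/p$, and filter $M[1/d]$ by the objects $d^{a}M$. The map $F$ carries $d^{a}M$ to $d^{pa-n}M$, so it raises the filtration when $a>|n|$. As $M$ is $d$-complete, $F-1$ is invertible on $d^{a}M$ for such $a$. Hence $P^{n}(R)/p$ is the fiber of $F-1$ on $M[1/d]/d^{a}M$. This object is a colimit of finite extensions of copies of $M/d$, and so it commutes with sifted colimits.

\emph{Step 2: reductions.} The ring $\overline{A}/\overline{A}[p^{\infty}]$ is perfectoid, and the map to it induces a surjection on tilts whose kernel is killed by $d$ \cite[2.1.3]{cs}. Base change to this ring therefore changes neither $P^{n}$ nor $G^{n}$. So assume $\overline{A}$ is $p$-torsion free.

By Step 1 and Proposition \ref{prop:sifted}, it suffices to identify $P^{n}$ with $G^{n}$ on polynomial $\overline{A}$-algebras. Their henselizations lie in the category $\C$ of $\overline{A}$-algebras belonging to $\Q^{h}$. On $\C$, the functor $\prism_{-/A}\{n\}/p$ is bounded above and has descent along root extensions. Hence the same holds for $P^{n}$. By Lemma \ref{lem:rke}, we need only a natural equivalence $P^{n}(S)\simeq\pi_{2n}E(S)$ for aic $S\in\C$.

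\emph{Step 3: the aic case.} The fiber $\Sigma\THH(S)_{hS^{1}}$ of $\can:\TC^{-}(S)\to\TP(S)$ is $T(1)$-acyclic. By \cite{ns}, $E(S)$ is therefore the fiber of $\widehat{F}-1$ on $L_{T(1)}\TP(S)$, where $\widehat{F}=\varphi\circ\can^{-1}$.

The ring of integers of $\overline{\mathbb{Q}}_{p}$ is a root extension of $\Z_{p}$, so $S\cp$ admits the structure of a quasiregular semiperfectoid $\mathcal{O}_{\mathbb{C}_{p}}$-algebra. By \cite[Cor.~2.11]{bcm}, $T(1)$-localization of $\TP(S)$ is inversion of the Bott element, and on homotopy groups it inverts $d$ $p$-completely. So $L_{T(1)}\TP(S)$ is even, with $\pi_{2n}=\widehat{\prism}_{S}\{n\}[1/d]$. Since $E(S)$ is also even, we get
\[
\pi_{2n}E(S)\simeq\big(\widehat{\prism}_{S}\{n\}[1/d]\big)^{\widehat{F}=1}.
\]

We remove the Nygaard completion as in \cite[Prop.~7.4.6]{bl} and \cite[\S2.1]{kim}. Let $\iota:\prism_{S}\{n\}[1/d]\to\widehat{\prism}_{S}\{n\}[1/d]$ be the natural map. Frobenius sends the $i$-th Nygaard ideal into $d^{i}\prism_{S}$, and $\prism_{S}$ is $d$-complete. So there is a map $\psi$ in the other direction with $F=\psi\iota$ and $\widehat{F}=\iota\psi$. The maps $\iota$ and $\psi$ are homotopy inverse equivalences between the two-term complexes given by $\psi\iota-1$ and $\iota\psi-1$. Hence $\pi_{2n}E(S)\simeq P^{n}(S)$.
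\end{proof}

Corollary \ref{cor:etale} follows by taking graded pieces in Theorem \ref{th:thomason}.

\begin{proof}[Proof of Theorem \ref{th:prism} (2)]
Put $\widehat{E}=\lim_{n}E/\Fil^{n}E$. The completed filtration is $\fib(\widehat{E}\to E/\Fil^{\bullet}E)$. It is complete and multiplicative, and it is exhaustive by Lemma \ref{lem:devissage}.

On $p$-complete rings, $G^{n}$ is an $\arcp$-sheaf \cite[Cor.~6.17]{bm21}. It is bounded above, so it is a hypersheaf. By Lemma \ref{lem:devissage}, each $E/\Fil^{n}E$ is a hypersheaf. Hence so are $\widehat{E}$ and its filtration.

Every $p$-complete ring has an $\arcp$-cover by a product of $p$-complete aic valuation rings of rank one \cite[2.2.3]{cs}. Such a product is $p$-henselian and aic, so its filtration is $\tau_{\geq2\bullet}E$, which is complete. Thus $E\to\widehat{E}$ is an equivalence on a basis, and it is the hypersheafification map.
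\end{proof}

\appendix
\section{Preliminaries on filtered objects}
\begin{lemma}\label{lem:devissage}
Let $\Fil^{\bullet}X\to X$ be a filtration on a functor to $p$-complete spectra, such that $X/\Fil^{n}X$ is $(2n-2)$-truncated for all $n$. Then the filtration is exhaustive. Consider any one of the following properties: inverting a given map, commuting with a given colimit, or having descent for a given cover or hypercover. If every $\gr^{n}X$ has the property, so does every $X/\Fil^{n}X$. If $X$ has it too, so does every $\Fil^{n}X$.
\end{lemma}
\begin{proof}
The bound gives $\colim_{m\to-\infty}X/\Fil^{m}X=0$, which is exhaustiveness. Hence $X/\Fil^{n}X=\colim_{m\to-\infty}\Fil^{m}X/\Fil^{n}X$ is a colimit of finite extensions of graded pieces. This settles the first two properties. For descent, the fiber of the map from $(X/\Fil^{n}X)(R)$ to the totalization does not depend on $n$, because the graded pieces have descent. It is $(2n-2)$-truncated for every $n$, so it vanishes. The last claim follows by taking fibers.
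\end{proof}

\begin{lemma}\label{lem:mult}
The functor $\tau_{\geq2\bullet}$ from spectra to filtered spectra is lax symmetric monoidal. Let $X$ be an $\mathbb{E}_{\infty}$-ring and $Y^{\bullet}\to X$ a map of filtered $\mathbb{E}_{\infty}$-algebras, with each $Y^{n}$ being $2n$-connective. Then the map factors uniquely through $\tau_{\geq2\bullet}X$, as a map of $\mathbb{E}_{\infty}$-algebras.
\end{lemma}
\begin{proof}
The filtered spectra with $2n$-connective $n$-th term form a subcategory which contains the unit and is closed under colimits and Day convolution. Its inclusion therefore has a lax symmetric monoidal right adjoint, and the adjunction passes to $\mathbb{E}_{\infty}$-algebras. This right adjoint sends the constant filtration on $X$ to $\tau_{\geq2\bullet}X$.
\end{proof}

Truncations of $p$-complete spectra are $p$-complete, so the lemma also applies in the $p$-complete setting.

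\end{document}
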